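\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\intr}{\operatorname{int}}

\title{The Melnikov method on an explicit parameter range:\\ a short proof by transporting a flat graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Melnikov type theorem of Capi\'nski and Zgliczy\'nski and of the invariant manifold theorem on which it rests. A flat graph is carried by the flow. Each of its higher derivatives solves a damped linear equation along trajectories, so the graphs have a smooth limit. This one argument produces the center-unstable manifold, its unstable fibers and the explicit bounds on second derivatives. It needs no reduction to maps, no covering relations and no higher order cones, and it yields one more derivative than the original statement.
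\end{abstract}

\textbf{AMS classification numbers:} 37D10, 34C45, 37C29

\section{Introduction}

The Melnikov method \cite{M} detects transversal homoclinic orbits when a perturbation is sufficiently small. Capi\'nski and Zgliczy\'nski \cite{CZ} found a version which covers a prescribed interval of parameters, with assumptions that a computer can check. Their main result has two layers. The first is a criterion for transversal intersections \cite[Theorem 9]{CZ}, which takes $C^2$ parameterizations of the local invariant manifolds as its input. The second supplies this input. It constructs the manifolds in a given set from inequalities on the vector field \cite[Theorem 30]{CZ} and bounds their second derivatives \cite[Theorem 36]{CZ}.

Nearly all of the work lies in the second layer. In \cite{CZ} a short time shift is shown to satisfy rate, covering and backward cone conditions. The theorem for maps from the long paper \cite{Geom} is then invoked, and its conclusions are transferred back to the flow. Smoothness is obtained in \cite{Geom} from cones of higher order around Taylor polynomials. The second derivative bounds take a further cone argument, followed by a limit in the time step.

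We prove all three theorems. For the criterion we only condense the original argument, which was already elementary. The simplification is in the second layer, and it has two sources.

Firstly, the manifold and its fibers are obtained from the same three lemmas, applied to two groupings of the coordinates. Working in continuous time lets us replace the covering relations by the connectedness of a convex set.

Secondly, we never have to prove that a Lipschitz function is differentiable. Our approximating graphs are smooth from the start, and one integral formula controls their derivatives of every order. At order two it gives the bounds of \cite[Theorem 36]{CZ}.

Besides basic facts about ODEs, the construction uses only the inverse function theorem and the Arzel\`a--Ascoli theorem. We do not treat the noninvertible maps of \cite{Geom}, and we do not repeat the numerical computations of \cite{CZ}.

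The ingredients are classical. Pushing a graph forward is the idea of Hadamard \cite{Had}; it is done in continuous time, under a cone condition, by Mallet-Paret and Sell \cite{MS}. Lemma \ref{lem:cone} is the usual cone estimate; see \cite{J,Y}. Smoothness by means of uniform derivative bounds goes back to Sacker \cite{S}, Lanford \cite{La} and Henry \cite{He}, and the rate conditions are of the type used in \cite{S,F}. The first two derivatives of a transported flat graph are estimated along trajectories, for a particular system, in \cite{CL}. Our contribution is to arrange these tools so that they give the full results of \cite{CZ}, with its constants, in a few pages.

The closest alternative is the work of Yang \cite{Y}, whose assumptions are also inequalities on the vector field. There a Lipschitz graph comes from cones and the Wa\.zewski principle. An invariant bundle is then constructed and shown to be its tangent bundle, and higher smoothness follows by applying the $C^1$ theorem to a sequence of extended systems. The main theorems of \cite{Y} do not include the fibers. Berger and Bounemoura \cite{BB} give a short proof of persistence under small perturbations, again in three stages: Schauder's theorem, tangent cones, and induction on Grassmann bundles. Here Lemma \ref{lem:der} takes the place of the last two stages of either approach. The sequel \cite{CZ2} extends the criterion to higher dimensions, with the local manifolds taken as given.

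Section \ref{sec:prel} fixes the notation. Section \ref{sec:mel} proves the criterion, and section \ref{sec:wcu} proves the two theorems on invariant manifolds. Section \ref{sec:ex} shows that the second derivative bound is attained. We begin by describing the setting and the idea.

\subsection{The setup}\label{sec:setup}

We recall the standing assumptions of \cite[Theorem 9]{CZ}. On $\mathbb{R}^2\times\mathbb{S}^1$ consider
\begin{equation}\label{eq:ode}
(x,y)'=f_0(x,y)+g(x,y,\varepsilon,s),\qquad s'=1,
\end{equation}
where $\varepsilon$ lies in a closed interval $E\ni0$ and $g$ vanishes for $\varepsilon=0$. The field $f_0$ has a hyperbolic fixed point with a homoclinic loop, and the fixed point continues to hyperbolic periodic orbits $\Lambda_\varepsilon$, $\varepsilon\in E$.

On each of the local manifolds of $\Lambda_\varepsilon$ one takes a boundary circle, on the side of the loop. Its points are followed, forwards for $W^u$ and backwards for $W^s$, to their first intersection with $\Sigma=\{y=0\}$. These intersections are assumed to be transversal and to be parameterized by the phase of arrival $\tau$. This gives $C^2$ functions
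\[
p^\iota(\varepsilon,\tau)=(x^\iota(\varepsilon,\tau),0,\tau)\in W^\iota(\Lambda_\varepsilon)\cap\Sigma,\qquad\iota\in\{u,s\}.
\]
We put $\delta=x^u-x^s$. For $\varepsilon=0$ both points are the crossing of the loop with $\Sigma$, so
\begin{equation}\label{eq:zero}
\delta(0,\tau)=0\qquad\text{for all }\tau.
\end{equation}

\subsection{The idea in the plane}

Take a planar system $a'=f_a(a,b)$, $b'=f_b(a,b)$, and suppose that the flow carries a horizontal line to the graph $b=w_t(a)$. Along a trajectory, $\kappa=\partial^2w_t/\partial a^2$ satisfies
\[
\kappa'=(B-2A)\kappa+Q,\qquad\kappa(0)=0.
\]
Here $A$ is the rate of stretching along the graph, $B$ is the rate across it, and $Q$ involves only $D^2f$ and the slope of the graph. A cone condition bounds the slope. If $B-2A\le-\beta<0$, then $|\kappa|\le\sup|Q|/\beta$ for all time. The $j$-th derivative behaves in the same way, with $B-jA$ in place of $B-2A$. So we can let $t\to\infty$, and the limit is the invariant manifold.

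\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Vectors carry the Euclidean norm, with scalar product $(\cdot|\cdot)$. Linear and multilinear maps carry the operator norm. On a torus, the norm of a difference means the distance between nearest lifts. A function on a closed domain is $C^j$ if it is $C^j$ in the interior and its derivatives up to order $j$ extend continuously to the boundary.

\subsection{Logarithmic norms}

For the Euclidean norm, the logarithmic norm and the logarithmic minimum of a square matrix are
\[
l(A)=\max_{\|v\|=1}(Av|v),\qquad m_l(A)=\min_{\|v\|=1}(Av|v).
\]
If $v'=A(t)v$, then $(\|v\|^2)'=2(Av|v)$. Hence, for $\sigma\le t$,
\begin{equation}\label{eq:lin}
\begin{aligned}
\|v(t)\|&\le e^{\mu(t-\sigma)}\|v(\sigma)\|&&\text{if }l(A)\le\mu\text{ on }[\sigma,t],\\
\|v(\sigma)\|&\le e^{-\xi(t-\sigma)}\|v(t)\|&&\text{if }m_l(A)\ge\xi\text{ on }[\sigma,t].
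\end{aligned}
\end{equation}

\section{Melnikov type theorem}\label{sec:mel}

The following is \cite[Theorem 9]{CZ}.

\begin{theorem}\label{th:mel}
In the setting of section \ref{sec:setup}, let $[\tau_1,\tau_2]$ be an arc such that
\[
\partial_\varepsilon\delta(\varepsilon,\tau_1)<0<\partial_\varepsilon\delta(\varepsilon,\tau_2)\qquad\text{for all }\varepsilon\in E.
\]
Then for each $\varepsilon\in E\setminus\{0\}$ there is $\tau^*\in(\tau_1,\tau_2)$ such that $W^u(\Lambda_\varepsilon)$ and $W^s(\Lambda_\varepsilon)$ meet at $q(\varepsilon)=p^u(\varepsilon,\tau^*)=p^s(\varepsilon,\tau^*)\in\Sigma$.

If also $\partial_\tau\partial_\varepsilon\delta>0$ on $E\times(\tau_1,\tau_2)$, then $\tau^*$ is unique and the intersection at $q(\varepsilon)$ is transversal in the coordinates $(x,y,s)$.
\end{theorem}

\begin{proof}
Let $h(\tau)=\delta(\varepsilon,\tau)/\varepsilon$. By \eqref{eq:zero} and the mean value theorem,
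\[
h(\tau)\in\partial_\varepsilon\delta(E,\tau),\qquad h'(\tau)\in\partial_\tau\partial_\varepsilon\delta(E,\tau).
\]
So $h(\tau_1)<0<h(\tau_2)$, and $h$ has a zero $\tau^*$. Under the second assumption $h'>0$, so this zero is unique. The sum of the two tangent planes at $q(\varepsilon)$ contains $\partial_\tau p^u-\partial_\tau p^s=(\varepsilon h'(\tau^*),0,0)$ and $\partial_\tau p^s=(\partial_\tau x^s,0,1)$, which span the tangent plane of $\Sigma$. It also contains the vector field, which is transversal to $\Sigma$.
\end{proof}

The next section constructs the local manifolds assumed in section \ref{sec:setup}, together with the derivative bounds used in \cite{CZ} to check the inequalities above; see Remark \ref{rem:par}.

\section{Center-unstable manifolds and their fibers}\label{sec:wcu}

\subsection{Definitions and statement}

Let $\Lambda=(\mathbb{R}/\mathbb{Z})^c$, and let $f$ be a vector field on $\Lambda\times\mathbb{R}^u\times\mathbb{R}^s$, with coordinates $(\lambda,x,y)$ and flow $\Phi_t$. We work in
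\[
N=\Lambda\times\overline B_u(R)\times\overline B_s(R),
\]
where the balls are closed and centered at zero. Cutting $f$ off away from $N$, we may assume that the flow is complete. We fix $L>4R$.

\begin{definition}
The set $N$ is an isolating block if, at points of $N$, we have $(f_x|x)>0$ when $\|x\|=R$ and $(f_y|y)<0$ when $\|y\|=R$.
\end{definition}

\begin{definition}
The center-unstable set is
\[
W^{cu}=\{z:\Phi_t(z)\in N\text{ for all }t\le0\}.
\]
The unstable fiber $W^u_z$ of $z\in W^{cu}$ consists of those $p\in W^{cu}$ for which
\[
\|\pi_{\lambda,y}(\Phi_t(p)-\Phi_t(z))\|\le\tfrac1L\|\pi_x(\Phi_t(p)-\Phi_t(z))\|\qquad\text{for all }t\le0.
\]
\end{definition}

We group the coordinates as $(a,b)$ in two ways, each with its own slope $\LL$:
\[
\begin{array}{llll}
\text{(I)}&a=(\lambda,x),&b=y,&\LL=L,\\[2pt]
\text{(II)}&a=x,&b=(\lambda,y),&\LL=1/L.
\end{array}
\]
Write $f=(f_a,f_b)$, $f_{ab}=\partial f_a/\partial b$, and so on, and let
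\begin{align*}
\xi&=\inf_N\{m_l(f_{aa})-\LL\|f_{ab}\|\},\\
\mu_1&=\sup_N\{l(f_{bb})+\LL^{-1}\|f_{ba}\|\},\\
\mu_2&=\sup_N\{l(f_{bb})+\LL\|f_{ab}\|\}.
\end{align*}
We call these numbers $\xi_{cu},\mu_{s,1},\mu_{s,2}$ for grouping (I), and $\xi_u,\mu_{cs,1},\mu_{cs,2}$ for grouping (II).

\begin{definition}
The rate conditions of order $k\ge1$ are
\begin{gather*}
\mu_{s,1}<0<\xi_u,\qquad\mu_{s,1}<\xi_{cu},\qquad\mu_{cs,1}<\xi_u,\qquad\mu_{cs,2}<\xi_u,\\
\mu_{s,2}<j\,\xi_{cu}\quad\text{for }2\le j\le k+1.
\end{gather*}
\end{definition}

\begin{theorem}\label{th:wcu}
Let $f$ be $C^{k+1}$ and satisfy the rate conditions of order $k\ge1$, and let $N$ be an isolating block. Then:
\begin{enumerate}
\item $W^{cu}$ is the graph of a $C^{k+1}$ function $w^{cu}:\Lambda\times\overline B_u(R)\to\overline B_s(R)$ with Lipschitz constant $L$.
\item Each $W^u_z$ is the graph of a $C^{k+1}$ function $w^u_z:\overline B_u(R)\to\Lambda\times\overline B_s(R)$ with Lipschitz constant $1/L$.
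\item The fibers form an invariant foliation: they partition $W^{cu}$, the map $(z,x)\mapsto w^u_z(x)$ is continuous, and $\Phi_{-t}(W^u_z)\subset W^u_{\Phi_{-t}(z)}$ for $t\ge0$.
\item If $C=2R(1+1/L)$ and $\max(0,\mu_{cs,1})<\gamma\le\xi_u$, then
\begin{equation}\label{eq:rate}
W^u_z=\{p\in W^{cu}:\|\Phi_{-t}(p)-\Phi_{-t}(z)\|\le Ce^{-\gamma t}\text{ for all }t>0\}.
\end{equation}
\end{enumerate}
\end{theorem}

We prove this in section \ref{sec:proof}, after three lemmas.

\begin{remark}
Theorem \ref{th:wcu} contains \cite[Theorem 30]{CZ}, which asserts $C^k$ smoothness. There $2R/R_\Lambda<L<1$ for a chart radius $R_\Lambda\le1/2$, so $L>4R$. Three of the rate inequalities are imposed there with constants $\xi_{u,1,P}\le\xi_u$ and $\xi_{cu,1,P}\le\xi_{cu}$, so they imply ours. The convergence rate stated there is \eqref{eq:rate} with $\gamma=\xi_{u,1,P}$.
\end{remark}

We lift $\lambda$ to $\mathbb{R}^c$. In either grouping $N$ lifts to a product $\widetilde N=X\times Y$ of closed convex sets, with $a\in X$ and $b\in Y$. On $\widetilde N$ the field $f$ and its derivatives up to order $k+1$ are bounded and uniformly continuous. Both groupings satisfy
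\begin{equation}\label{eq:gap}
\mu_1<\xi,\qquad\mu_2<j\xi\quad\text{for }2\le j\le k+1;
\end{equation}
for (II) this uses $\xi_u>0$. A trajectory can leave $\widetilde N$ only where $\|x\|=R$, and there it leaves at once. So for a trajectory $(a(\sigma),b(\sigma))$, $0\le\sigma\le t$, which starts in $\widetilde N$,
\begin{equation}\label{eq:block}
a([0,t])\subset\intr X\iff\text{it stays in }\widetilde N\text{ and }a(t)\in\intr X.
\end{equation}
The three lemmas use only these facts, so they hold for both groupings.

\subsection{Cone estimate}

\begin{lemma}\label{lem:cone}
Let $\Delta=(\Delta a,\Delta b)$ be the difference of two trajectories which stay in $\widetilde N$ on $[t_0,t_1]$, and let $\rho=\|\Delta b\|-\LL\|\Delta a\|$.
\begin{enumerate}
\item[(i)] If $\rho(t_0)\le0$, then $\rho\le0$ on $[t_0,t_1]$ and $\|\Delta a(t_1)\|\ge e^{\xi(t_1-t_0)}\|\Delta a(t_0)\|$.
\item[(ii)] If $\rho(t_1)>0$, then $\|\Delta b(t_1)\|\le e^{\mu_1(t_1-t_0)}\|\Delta b(t_0)\|$.
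\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the trajectories are distinct. We have $\Delta'=\overline{Df}\,\Delta$, where $\overline{Df}$ is the average of $Df$ over the segment joining them, which lies in $\widetilde N$. Taking scalar products with $\Delta a$ and with $\Delta b$, and estimating under the integral, we get
\[
\|\Delta a\|'\ge\xi\|\Delta a\|\quad\text{where }\rho\le0,\qquad
\|\Delta b\|'\le\mu_1\|\Delta b\|\quad\text{where }\rho\ge0.
\]
In each case the norm being differentiated is nonzero. At a zero of $\rho$ both inequalities hold, so $\rho'\le(\mu_1-\xi)\|\Delta b\|<0$. Thus once $\rho\le0$, it remains so. Consequently the first inequality holds on all of $[t_0,t_1]$ in case (i), and the second in case (ii).
\end{proof}

\subsection{Transport of a flat graph}

Fix $b_0\in Y$. For $t\ge0$ let $\Gamma_t$ be the set of endpoints of the trajectories which start in $X\times\{b_0\}$ and stay in $\widetilde N$ on $[0,t]$. Let $U=[0,\infty)\times\intr X$.

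\begin{lemma}\label{lem:graph}
The set $\Gamma_t$ is the graph of a function $w_t:X\to Y$ with Lipschitz constant $\LL$, and $w(t,a)=w_t(a)$ is $C^{k+1}$ on $U$.
\end{lemma}

\begin{proof}
Write $\Phi_t(\alpha,b_0)=(a(t,\alpha),b(t,\alpha))$. By Lemma \ref{lem:cone}(i), two such trajectories satisfy
\begin{equation}\label{eq:two}
\|\Delta b(t)\|\le\LL\|\Delta a(t)\|,\qquad\|\Delta a(t)\|\ge e^{\xi t}\|\Delta\alpha\|
\end{equation}
as long as they stay in $\widetilde N$. So $\Gamma_t$ is an $\LL$-Lipschitz graph over a subset of $X$. This subset is closed, because $\Gamma_t$ is closed.

Let $\Omega$ be the open subset of $U$ of those $(t,\alpha)$ with $a([0,t],\alpha)\subset\intr X$, and define
\[
\Psi:\Omega\to U,\qquad\Psi(t,\alpha)=(t,a(t,\alpha)).
\]
By \eqref{eq:block} and \eqref{eq:two}, $\Psi$ is injective and $\partial a/\partial\alpha$ is invertible. So $\Psi$ is a $C^{k+1}$ diffeomorphism onto an open subset of $U$, which contains $\{0\}\times\intr X$.

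The image is also closed in $U$. Indeed, let $\Psi(t_n,\alpha_n)\to(t,a)\in U$. Since $f$ is bounded, a subsequence of $\alpha_n$ converges to some $\alpha$. The trajectory of $(\alpha,b_0)$ stays in $\widetilde N$ on $[0,t]$ and ends over $a$, so $(t,\alpha)\in\Omega$ by \eqref{eq:block}.

As $U$ is connected, $\Psi(\Omega)=U$. Hence $w_t$ is defined on all of $X$, and $w=b\circ\Psi^{-1}$ on $U$.
\end{proof}

\subsection{Derivatives of the transported graph}

For functions on $U$, the symbol $D$ denotes the derivative in $a$.

\begin{lemma}\label{lem:der}
For $1\le j\le k+1$, the derivative $D^jw_t$ has a bound and a modulus of continuity on $\intr X$ which do not depend on $t$ or $b_0$.
\end{lemma}

\begin{proof}
Let $F(t,a)$ and $G(t,a)$ be the values of $f_a$ and $f_b$ at $(a,w_t(a))$. Derivatives of $f$ will be evaluated at the same point. Put
\[
A=DF=f_{aa}+f_{ab}Dw,\qquad B=f_{bb}-Dw\,f_{ab}.
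\]
Since $\|Dw\|\le\LL$, we have $m_l(A)\ge\xi$ and $l(B)\le\mu_2$.

For a function $\psi$ on $U$, let $\dot\psi$ be its derivative along trajectories, defined by $\dot\psi\circ\Psi=\partial_t(\psi\circ\Psi)$. The invertible matrix $V=\partial a/\partial\alpha$ solves $V'=AV$. If $\psi$ and $\dot\psi$ are $C^1$, then exchanging $\partial_t$ and $\partial_\alpha$ on $\psi\circ\Psi$ gives $(D\psi\,V)'=D\dot\psi\,V$, that is,
\begin{equation}\label{eq:rule}
(D\psi)^{\textstyle\cdot}=D\dot\psi-D\psi\,A.
\end{equation}
We start from $\dot w=G$. Applying \eqref{eq:rule} twice gives $(Dw)^{\textstyle\cdot}=DG-Dw\,DF$ and
\[
(D^2w)^{\textstyle\cdot}(v_1,v_2)=(D^2G-Dw\,D^2F)(v_1,v_2)-D^2w(Av_1,v_2)-D^2w(v_1,Av_2).
\]
By the chain rule, $D^2G-Dw\,D^2F=B\,D^2w+Q_2$, where
\begin{equation}\label{eq:Q2}
Q_2(v_1,v_2)=(D^2f_b-Dw\,D^2f_a)(\hat v_1,\hat v_2),\qquad\hat v=(v,Dw\,v).
\end{equation}
This is the case $j=2$ of the identity
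\begin{equation}\label{eq:jet}
(D^jw)^{\textstyle\cdot}(v_1,\dots,v_j)=(B\,D^jw+Q_j)(v_1,\dots,v_j)-\sum_{i=1}^jD^jw(v_1,\dots,Av_i,\dots,v_j),
\end{equation}
in which $Q_j$ is a polynomial in $Dw,\dots,D^{j-1}w$ and the derivatives of $f$ up to order $j$. If \eqref{eq:jet} holds for some $j$ with $2\le j\le k$, then its right side is $C^1$, and \eqref{eq:rule} gives it for $j+1$. Indeed, the last term of \eqref{eq:rule} supplies the new summand, while the terms with $DA$, $DB$ and $DQ_j$ contain derivatives of $w$ only up to order $j$ and form $Q_{j+1}$.

\emph{Bounds.} Fix $(t,a)\in U$ and unit vectors $v_1,\dots,v_j$. Along the trajectory ending at $(a,w_t(a))$ solve $v_i'=Av_i$ with $v_i(t)=v_i$, and put $\eta(\sigma)=D^jw_\sigma(v_1(\sigma),\dots,v_j(\sigma))$. The sum in \eqref{eq:jet} cancels, leaving $\eta'=B\eta+Q_j(v_1,\dots,v_j)$. Also $\eta(0)=0$, since $w_0$ is constant. If $T(t,\sigma)$ is the transition matrix of $\eta'=B\eta$, then
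\begin{equation}\label{eq:int}
D^jw_t(a)(v_1,\dots,v_j)=\int_0^tT(t,\sigma)\,Q_j(v_1(\sigma),\dots,v_j(\sigma))\,d\sigma.
\end{equation}
By \eqref{eq:lin} the integrand has norm at most $e^{-(j\xi-\mu_2)(t-\sigma)}\sup\|Q_j\|$. So by \eqref{eq:gap},
\[
\|D^jw\|\le\frac{\sup\|Q_j\|}{j\xi-\mu_2},
\]
and the bounds follow by induction on $j$.

\emph{Moduli of continuity.} Since $X$ is convex, the bounds make $D^jw_t$ uniformly Lipschitz for $j\le k$. Hence $A$, $B$ and $Q_{k+1}$ have a modulus of continuity in $a$ which is independent of $t$ and $b_0$. Take $j=k+1$ in \eqref{eq:int} and let $\epsilon>0$. Choose $S$, independent of $t$, $a$ and $b_0$, so that the times $\sigma<t-S$ contribute at most $\epsilon$. At the remaining times, the trajectories ending over $a$ and $\bar a$ satisfy $\|\Delta a(\sigma)\|\le e^{|\xi|S}\|a-\bar a\|$, by Lemma \ref{lem:cone}(i). Apply Gronwall's inequality to $T$ and the $v_i$ on this interval of length at most $S$. It shows that the remaining parts of the two integrals differ by at most $\epsilon$ when $\|a-\bar a\|$ is small, uniformly in $t$ and $b_0$.
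\end{proof}

The argument for $j=k+1$ in the last paragraph serves only to gain the extra derivative. The $C^k$ statement of \cite{CZ} does not need it.

\subsection{Proof of the existence of the manifold and its fibers}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:wcu}]
Let $\widetilde W\subset\widetilde N$ be the lift of $W^{cu}$. Two observations apply to both groupings.

First, take a family $w_t$, $t\to\infty$, in which $b_0$ may depend on $t$, and suppose that it is bounded at one point. By Lemma \ref{lem:der} and the Arzel\`a--Ascoli theorem, some sequence $w_{t_n}$, $t_n\to\infty$, converges locally uniformly, with its derivatives, to an $\LL$-Lipschitz $C^{k+1}$ function $X\to Y$. The graph of the limit lies in $\widetilde W$, since $\widetilde N$ is closed.

Second, for $p=(a,b)\in\widetilde W$ we have
\begin{equation}\label{eq:attr}
\|b-w_t(a)\|\le e^{\mu_1t}\|\pi_b\Phi_{-t}(p)-b_0\|.
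\end{equation}
This is trivial if $b=w_t(a)$. Otherwise it is Lemma \ref{lem:cone}(ii) for the trajectories ending at $p$ and at $(a,w_t(a))$.

\emph{The manifold.} Use grouping (I) with $b_0=0$, and let $w^{cu}$ be a limit as above. The right side of \eqref{eq:attr} is at most $Re^{\mu_{s,1}t}$, which tends to zero. So the graph of $w^{cu}$ is all of $\widetilde W$. Since $\widetilde W$ is invariant under integer shifts of $\lambda$, the function $w^{cu}$ is periodic. This proves claim 1.

\emph{The fibers.} Use grouping (II). For $z,p\in\widetilde W$ let $\Delta(t)=\Phi_t(p)-\Phi_t(z)$, and let $\widetilde W_z$ be the set of $p\in\widetilde W$ with $\rho(t)\le0$ for all $t\le0$. If $p\in\widetilde W_z$, then Lemma \ref{lem:cone}(i) and $\|\Delta a(0)\|\le2R$ give
\begin{equation}\label{eq:decay}
\|\Delta(-t)\|\le(1+\LL)\|\Delta a(-t)\|\le Ce^{-\xi t}\qquad\text{for }t\ge0.
\end{equation}
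If instead $\rho(-t_0)>0$ for some $t_0\ge0$, then Lemma \ref{lem:cone}(ii) gives $e^{\mu_1t}\|\Delta(-t)\|\ge e^{\mu_1t_0}\|\Delta b(-t_0)\|>0$ for $t\ge t_0$. Since $\mu_1<\xi$,
\begin{equation}\label{eq:equiv}
p\in\widetilde W_z\iff\lim_{t\to\infty}e^{\mu_1t}\|\Delta(-t)\|=0.
\end{equation}
This is an equivalence relation, so the sets $\widetilde W_z$ partition $\widetilde W$.

For each $t$ take $b_0=\pi_b\Phi_{-t}(z)$. Then $z\in\Gamma_t$, so we can pass to a limit $w^u_z$. By \eqref{eq:two}, every $p\in\Gamma_t$ has $\rho\le0$ on $[-t,0]$, so the graph of $w^u_z$ lies in $\widetilde W_z$. For $p\in\widetilde W_z$ the right side of \eqref{eq:attr} tends to zero by \eqref{eq:equiv}. So the graph is all of $\widetilde W_z$.

\emph{Return to the torus.} Let $z\in W^{cu}$ have lift $\tilde z$, and let $S_z$ be the right side of \eqref{eq:rate}. Projection does not increase $\|\Delta\lambda\|$ and does not change $\Delta x$ or $\Delta y$. So $\widetilde W_{\tilde z}$ projects into $W^u_z$ and, by \eqref{eq:decay}, into $S_z$.

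Conversely, on a time interval where the $\lambda$-distance between $\Phi_t(p)$ and $\Phi_t(z)$ is below $1/2$, the lift of $\Phi_t(p)$ nearest to $\Phi_t(\tilde z)$ varies continuously. It therefore equals $\Phi_t(\tilde p)$ for a single lift $\tilde p$ of $p$. For $p\in W^u_z$ this applies to all $t\le0$, because $2R/L<1/2$, and then $\tilde p\in\widetilde W_{\tilde z}$ by definition. For $p\in S_z$ it applies to all sufficiently negative $t$, because $\gamma>0$, and then $\tilde p\in\widetilde W_{\tilde z}$ by \eqref{eq:equiv}, because $\gamma>\mu_1$.

Thus $W^u_z$ and $S_z$ both equal the projection of $\widetilde W_{\tilde z}$, which proves claims 2 and 4. Integer shifts permute the sets $\widetilde W_{\tilde z}$, so the fibers partition $W^{cu}$. Their invariance is immediate from the definition. Finally, the relation $p\in W^u_z$ is closed, so $(z,x)\mapsto w^u_z(x)$ has a compact graph and is continuous. This proves claim 3.
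\end{proof}

\subsection{Explicit bounds on second derivatives}

For either grouping, with suprema over $N$ and over unit vectors $e$, let
\begin{gather*}
C_a=\tfrac12\sup\|D^2f_a(e,e)\|,\qquad C_b=\tfrac12\sup\|D^2f_b(e,e)\|,\\
C_{b,1}=\tfrac12\sup\|\partial_a^2f_b\|,\qquad C_{b,2}=\sup\|\partial_a\partial_bf_b\|,\qquad C_{b,3}=\tfrac12\sup\|\partial_b^2f_b\|.
\end{gather*}
The next theorem gives both estimates of \cite[Theorem 36]{CZ}, for the manifold and for the fibers. The constants there are formed with separate suprema and infima, which can only enlarge $M$.

\begin{theorem}\label{th:d2}
Under the assumptions of Theorem \ref{th:wcu}, let $w=w^{cu}$ with grouping (I), or let $w$ be a lift of $w^u_z$ with grouping (II). Let
\[
M=\frac{\LL C_a(1+\LL^2)+\min\{C_b(1+\LL^2),\ C_{b,1}+C_{b,2}\LL+C_{b,3}\LL^2\}}{2\xi-\mu_2}.
\]
Then $\|D^2w(a)(v,v)\|\le2M\|v\|^2$ for all $a\in X$ and all $v$. If also $a+v\in X$, then
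\[
\|w(a+v)-w(a)-Dw(a)v\|\le M\|v\|^2.
\]
\end{theorem}

\begin{proof}
In \eqref{eq:Q2} the second component of $\hat v$ has norm at most $\LL\|v\|$, so $\|\hat v\|^2\le(1+\LL^2)\|v\|^2$. Estimating $D^2f_b(\hat v,\hat v)$ either as a whole or block by block, we get $\|Q_2(v,v)\|\le2M(2\xi-\mu_2)\|v\|^2$. Now \eqref{eq:int} with $j=2$ and $v_1=v_2$ gives $\|D^2w_t(a)(v,v)\|\le2M\|v\|^2$. This passes to the limit, and Taylor's formula gives the second claim.
\end{proof}

\begin{remark}\label{rem:par}
A parameter $\varepsilon$ in a compact interval $E$ may be included among the coordinates $\lambda$, with $\varepsilon'=0$. The sets $X$ and $Y$ stay closed and convex, and \eqref{eq:block} still holds, so the proofs are unchanged. Write \eqref{eq:ode} in local coordinates near $\Lambda_0$, with $\lambda=(\varepsilon,s)$. If the block and rate conditions hold with $k=1$, then Theorems \ref{th:wcu} and \ref{th:d2} give the local unstable manifolds as a graph which is $C^2$ jointly in $(\varepsilon,s,x)$, with slope at most $L$ and the second derivative bound $2M$. Reversing time gives the stable manifolds. These are the local data on which Theorem \ref{th:mel} is based.
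\end{remark}

\begin{remark}
Suppose that $L<1$ and that $-f$, with $x$ and $y$ exchanged, also satisfies the rate conditions. We then have a center-stable graph $x=w^{cs}(\lambda,y)$ as well. For each $\lambda$ the map $(x,y)\mapsto(w^{cs}(\lambda,y),w^{cu}(\lambda,x))$ is a contraction of $\overline B_u(R)\times\overline B_s(R)$. Its fixed point is interior, since $N$ is an isolating block, and it is $C^{k+1}$ in $\lambda$ by the implicit function theorem. So the maximal invariant set in $N$ is a $C^{k+1}$ graph over $\Lambda$. This is the normally hyperbolic manifold of \cite{CZ}.
\end{remark}

\section{Example}\label{sec:ex}

Consider
\[
x'=x,\qquad y'=-y+x^2,
\]
with no center coordinate, $R=1/10$ and $L=1/2$. The set $N$ is an isolating block, and
\[
\xi_{cu}=\xi_u=1,\qquad\mu_{s,1}=-\tfrac35,\qquad\mu_{cs,1}=-\tfrac9{10},\qquad\mu_{s,2}=\mu_{cs,2}=-1,
\]
so the rate conditions of every order hold. The line $y=0$ is carried to the graph of $w_t(x)=\frac13(1-e^{-3t})x^2$, and $w^{cu}(x)=x^2/3$. Here $C_{b,1}=1$ and $C_a=C_{b,2}=C_{b,3}=0$, so $M=1/3$. The bound of Theorem \ref{th:d2} therefore holds with equality.

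\end{document}
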